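\documentclass[english]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear]{natbib}

\newcommand{\R}{\mathbb{R}}
\newcommand{\1}{\mathbb{I}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\be}{\beta}
\newcommand{\ty}{\theta}
\newcommand{\tok}{\theta_{o[k]}}
\newcommand{\dn}{\delta_n}
\newcommand{\sn}{\sigma_n}
\newcommand{\kn}{\kappa_n}
\newcommand{\en}{\varepsilon_n}
\newcommand{\ft}{\tfrac12}
\newcommand{\ee}{\mathbf{e}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]

\begin{document}

\title{A short proof of the Bernstein--von Mises theorem for the long-memory parameter under FEXP-priors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kruijer and Rousseau showed that under a FEXP sieve prior of dimension $(n/\log n)^{1/(2\be)}$, the posterior of the long-memory parameter of a Gaussian time series is asymptotically normal, provided the short-memory part has Sobolev-regularity $\be>1$. We give a short, self-contained proof, for the exact likelihood and all $\be>1$. It expands only the first derivative of the log-likelihood, approximates traces of products of only two Toeplitz matrices, and yields convergence in total variation. We also correct two constants in the statement, and show that a condition on the prior which is implicit in the original proof is necessary and sufficient.
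\end{abstract}

\section{Introduction}

Consider a centered stationary Gaussian time series with spectral density
\begin{equation}\label{fo}
f_o(x)=|1-e^{ix}|^{-2d_o}\exp\Big\{\sum_{j\ge0}\ty_{o,j}\cos(jx)\Big\},
\qquad \sum_{j\ge0}\ty_{o,j}^2(1+j)^{2\be}\le L_o ,
\end{equation}
where $|d_o|<\ft$ and $\be>1$. The parameter of interest is the long-memory parameter $d_o$, and the sequence $\ty_o$ is a nuisance. Truncating the series gives the FEXP-model of \citet{beran},
\[
f_{d,\ty}(x)=|1-e^{ix}|^{-2d}\exp\Big\{\sum_{j=0}^k\ty_j\cos(jx)\Big\},\qquad \ty\in\R^{k+1}.
\]
With $k$ of order $n^{1/(2\be)}$, frequentist estimators in this model attain the minimax rate $n^{-(2\be-1)/(4\be)}$ for $d_o$; see \citet{ms}. On the Bayesian side, \citet{rcl} obtained consistency, and rates for the spectral density. \citet{kr}, abbreviated KR, proved a Bernstein--von Mises (BVM) theorem for $d$, their Theorem 2.1. This theorem is our subject. We know of no proof of it other than theirs, and we do not treat their counterexample for other priors (their Theorem 2.2).

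The proof of KR starts from a posterior contraction theorem established elsewhere. It expands the log-likelihood in $\ty$ to an order that tends to infinity as $\be\downarrow1$, and removes the dependence of this expansion on $d$ by a random nonlinear change of variables. This calls for sharp approximations to traces of arbitrarily long products of Toeplitz matrices and their inverses. The approximations build on \citet{dahlhaus}, whose Lemma 5.3 has since been corrected by \citet{cm}. None of these ingredients is used below.

\subsection{Asymptotic framework}

We observe $X=(X_1,\dots,X_n)$. Under a spectral density $f$ its covariance matrix has entries $\int_{-\pi}^\pi e^{i(l-m)x}f(x)\,dx$, and $l_n(f)$ is the exact Gaussian log-likelihood. Given a prior $\Pi$ on $(d,\ty)$, the posterior $\Pi(\cdot\,|X)$ is proportional to $e^{l_n(f_{d,\ty})}d\Pi$. We study it under the law $P_o$ associated with $f_o$, with
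\[
k=\lfloor k_A(n/\log n)^{1/(2\be)}\rfloor,\qquad \dn=(n/\log n)^{-\frac{2\be-1}{4\be}},
\]
for a constant $k_A>0$. Note that $\dn\asymp k^{1/2-\be}\asymp\sqrt{k\log n/n}$. The assumption $\be>1$ makes $k^2/n$ tend to zero at a polynomial rate.

\subsection{Summary of the results}

Theorem \ref{main} gives the BVM property in total variation. We obtain it by showing that the posterior of all $k+2$ parameters is nearly Gaussian, so that the integration over $\ty$ is just the passage to a marginal.

The difficulty for $\be\le3/2$ is that the error $R$ of the quadratic approximation to the log-likelihood is not uniformly small on the region that carries the posterior. However, in standardized coordinates, its gradient is bounded by about $\sqrt k$ times the supremum norm of $\log(f_{d,\ty}/f_o)$. At a typical point of the approximating Gaussian distribution this norm is about $\sqrt{k/n}$. The gradient is then about $k/\sqrt n$, and Gaussian concentration makes $R$ nearly constant.

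Several of the ideas come from earlier work. The orthogonal parametrization of section \ref{prelim} is that of KR. The use of the gradient of $R$ to reach the range $k^2\ll n$ is due to \citet{kgb} and \citet{kats}, who apply a log-Sobolev inequality to a locally log-concave posterior. We use instead the interpolation of Maurey and Pisier \citep{pisier}, which needs no convexity. Other routes to semi-parametric BVM theorems are those of \citet{cr} and \citet{rosa}. Our Toeplitz estimates adapt familiar tools for orthogonal polynomials: Fej\'er-kernel bounds on Christoffel functions (cf.\ \citealp{mnt}), the variance identity for projection kernels \citep{bd}, and finite-rank arguments as in \citet{simon}. Christoffel functions also appear in the analysis of Gaussian likelihoods in \citet{infill}. The concentration step is a standard Hellinger argument, in the spirit of \citet{ggv}.

\subsection{Overview of the paper}

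Section \ref{sec2} contains the assumptions, the theorem and a comparison with the statement in KR. In section \ref{sec3} we localize the posterior and approximate the score. Section \ref{sec4} proves the theorem, and section \ref{sec5} concludes. The one lemma on Toeplitz matrices is proved in the appendix.

\subsection{Notation}

We write $\int w$ for $\frac1{2\pi}\int_{-\pi}^\pi w(x)\,dx$, and $T(w)$ for the $n\times n$ matrix with entries $\int e^{i(l-m)x}w(x)$. The Euclidean and operator norms are denoted $\|\cdot\|$, and the Hilbert--Schmidt norm $\|\cdot\|_{\HS}$. Let
\[
\Theta_k(L)=\Big\{\ty\in\R^{k+1}:\sum_{j=0}^k\ty_j^2(1+j)^{2\be-1}\le L\Big\},
\qquad \tok=(\ty_{o,0},\dots,\ty_{o,k}).
\]
We put $\eta_0=0$ and $\eta_j=2/j$, so that $-2\log|1-e^{ix}|=\sum_j\eta_j\cos(jx)$, and $r_k=\sum_{j>k}\eta_j^2\sim4/k$. The constants $c,C>0$, and those implied by $\lesssim$ and $\asymp$, do not depend on $n$ and may change from line to line. Inequalities are asserted for large $n$.

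Apart from textbook facts we quote one result, the Hanson--Wright inequality \citep[Theorem 1.1]{rv}. If $Y$ is standard normal in $\R^n$, $N$ is symmetric and $Q(N)=Y^\top NY-\tr N$, then for an absolute constant $C$ and all $y>0$,
\begin{equation}\label{HW}
P\big(|Q(N)|>C(\sqrt y\,\|N\|_{\HS}+y\|N\|)\big)\le2e^{-y}.
\end{equation}

\section{Main results}\label{sec2}

\subsection{Assumptions on the prior and the true spectral density}

The true density satisfies \eqref{fo} with $\be>1$. The prior is \textbf{prior A} of KR, under which $d$ and $\ty$ are independent with densities $\pi_d$ and $\pi_\ty$ as follows.
\begin{itemize}
\item[(A1)] For some $t>0$, $\pi_d$ is positive on $[-\ft+t,\ft-t]$ and zero elsewhere. The point $d_o$ is interior to this interval and $\pi_d$ is continuous at $d_o$.
\item[(A2)] $\pi_\ty$ has support $\Theta_k(L)$, and $\pi_\ty\ge e^{-c_0k\log k}$ on $\Theta_k(L_o)$ for some $c_0>0$.
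\item[(A3)] There are $\rho_0>0$ and vectors $h=h_k\in\R^{k+1}$ with $\|h\|\lesssim(n/k)^{1-\rho_0}$ such that
\[
\log\pi_\ty(\ty)-\log\pi_\ty(\ty')=h^\top(\ty-\ty')+o(1),
\]
uniformly over $\ty,\ty'\in\Theta_k(L)$ with $\|\ty-\ty'\|\le L\dn$.
\item[(A4)] $L>L_o$ is large enough, given $L_o$, $\be$, $k_A$ and $c_0$.
\end{itemize}
The meaning of (A4) is made explicit in \eqref{Llarge}. When $\rho_0\ge\ft$, every $L>L_o$ is large enough. Define
\begin{equation}\label{defs}
\sn^2=\frac4{nr_k}\sim\frac kn,\qquad
B_n=\frac1{r_k}\sum_{j>k}\eta_j\ty_{o,j},\qquad
\tau_n=-\sn\sum_{j=0}^kh_j\eta_j .
\end{equation}
These will be the posterior variance, the truncation bias, and the standardized shift caused by the prior. By the Cauchy--Schwarz inequality,
\begin{equation}\label{bias}
|B_n|\lesssim\dn\Big(\sum_{j>k}j^{2\be}\ty_{o,j}^2\Big)^{1/2}=o(\dn).
\end{equation}

\subsection{Examples of priors}\label{examples}

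The uniform density on $\Theta_k(L)$ and the density proportional to $\exp(-\sum_j|\ty_j|)$ on this set satisfy (A2) and (A3) with $h=0$, because $\sqrt k\,\dn\to0$. For these, $\tau_n=0$. More generally, $\tau_n\to0$ whenever $\rho_0>\ft$.

For an example of a different kind, let $\be<3/2$ and $\pi_\ty\propto e^{\ty_1/\sn}$ on $\Theta_k(L)$. Since $1/\sn=o(k)$ and $\Theta_k(L)$ has volume $e^{O(k)}$ at most, (A2) holds for every $c_0>0$. Condition (A3) holds with $\rho_0=\ft$, and $\tau_n=-2$.

\subsection{The BVM-result}

\begin{thm}\label{main}
Under \textbf{prior A} there are random variables $Z_n$, converging weakly to $\mathcal N(0,1)$, with the following properties.
\begin{itemize}
\item[(i)] If $\tau_n$ is bounded, the total variation distance between the posterior law of $(d-d_o-B_n)/\sn$ and $\mathcal N(Z_n+\tau_n,1)$ tends to zero in probability. In particular, if $\tau_n\to0$, then for all $y\in\R$,
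\begin{equation}\label{bvm}
\Pi\Big(\frac{d-d_o-b_n}{\sn}\le y\,\Big|\,X\Big)=\Phi(y)+o_{P_o}(1),\qquad b_n=B_n+\sn Z_n .
\end{equation}
\item[(ii)] If $\tau_n\not\to0$, then \eqref{bvm} is false, and remains false when $Z_n$ is replaced by any other asymptotically standard normal sequence.
\end{itemize}
\end{thm}

As $\sn=o(\dn)$ and $B_n=o(\dn)$, we recover the nearly minimax rate of KR.

\begin{cor}
If $\tau_n$ is bounded, then $E_o\,\Pi(|d-d_o|>\dn\,|X)\to0$.
\end{cor}

Equation \eqref{bvm} is Theorem 2.1 of KR, with the remainder in their $b_n$ equal to zero. Their statement needs three amendments. (We refer throughout to the arXiv version, and have not compared it with the journal version.)

First, KR have $\eta_j=-2/j$ and variance $2/(nr_k)$. The Fourier coefficients of $-2\log|1-e^{ix}|$ are $+2/j$, and $\int\cos^2(jx)=\ft$, which leads to \eqref{defs}.

Second, their statement has no condition on $\tau_n$, but their Appendix C uses $\sum_jh_j\eta_j=O((n/k)^{1/2-\epsilon})$, which implies $\tau_n\to0$. The last example of section \ref{examples} shows that this does not follow from prior A. By part (ii), part (i) covers every prior of this class for which \eqref{bvm} is true.

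Third, the second sentence of (A1) is used tacitly in their section 4, where $\pi_d$ is treated as constant around $d_o$. It cannot be omitted: if $\ty_o=0$, an endpoint or a jump of $\pi_d$ at $d_o$ persists in the posterior.

\section{Decomposing the posterior}\label{sec3}

We use the sequences
\[
M_n=\sqrt k\,\log^2n,\qquad \kn=\sn\log n,\qquad \en=M_n\kn\asymp\frac{k\log^3n}{\sqrt n}.
\]
Since $\be>1$, $\en$ tends to zero faster than any power of $1/\log n$.

\subsection{Preliminaries}\label{prelim}

\paragraph{Coordinates.}
Let $H=\sum_{j>k}\eta_j\cos(jx)$ and $\Delta=\sum_{j>k}\ty_{o,j}\cos(jx)$. Put $s_0=\sqrt{2/n}$ and $s_j=2/\sqrt n$ for $j\geq1$. We replace $(d,\ty)$ by the vector $\xi=(\xi_0,\dots,\xi_{k+1})$ defined by
\begin{equation}\label{coord}
d-d_o=B_n+\sn\xi_{k+1},\qquad \ty_j-\ty_{o,j}=s_j\xi_j-(d-d_o)\eta_j\quad(j\le k),
\end{equation}
and write $f_\xi=f_{d,\ty}$. Then $g_\xi:=\log(f_\xi/f_o)=v_\xi+g_0$, where
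\[
v_\xi=\sum_{j=0}^ks_j\xi_j\cos(jx)+\sn\xi_{k+1}H,\qquad g_0=B_nH-\Delta .
\]
The constants $s_j$, $\sn$ and $B_n$ are such that, for all $\xi$ and $z$,
\begin{equation}\label{orth}
n\int v_\xi v_z=2\xi^\top z,\qquad \int g_0v_z=0,\qquad n\int g_0^2\le n\int\Delta^2\lesssim\log n .
\end{equation}

\paragraph{A supremum-type norm.}
Let $\mathcal V$ be the space of functions $v=u+bH+b'\Delta/\dn$, with $u$ a cosine polynomial of degree at most $k$ and $b,b'\in\R$ ($b'=0$ if $\Delta=0$). Set
\[
\|v\|_*=\|u\|_\infty+(|b|+|b'|)\log n .
\]
To deal with the singularity at zero, let
\[
J=\{|x|<1/n\},\qquad \alpha=\max(\ft,1-2t),\qquad \omega(x)=\max\{1,(n|x|)^{-(1-\alpha)/7}\}.
\]
Thus $\omega=1$ outside $J$. We have $\sum_{j>k}|\ty_{o,j}|\lesssim\dn$ and $|H|\le2\big|\log|1-e^{ix}|\big|+\sum_{j\le k}\eta_j$, so that
\begin{equation}\label{point}
|v|\lesssim\|v\|_*(1+\log\omega)\le\|v\|_*\,\omega,\qquad v\in\mathcal V .
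\end{equation}
Bernstein's inequality $\|u'\|_\infty\le k\|u\|_\infty$ shows that $\|u\|_\infty$ is at most twice the maximum of $|u|$ over $n$ equally spaced points. The value of the polynomial part of $v_z$ at a given point is a linear form in $z$ of norm $O(\sn)$, and so is the coefficient of $H$. Hence there are unit vectors $\nu_0,\dots,\nu_n\in\R^{k+2}$ such that
\begin{equation}\label{star}
\|v_z\|_*\lesssim\kn\|z\|_\circ,\qquad\text{where }\ \|z\|_\circ:=\max_i|\nu_i^\top z|\le\|z\| .
\end{equation}
Also $\|g_0\|_*\lesssim\kn\sqrt{\log n}$, by \eqref{bias}.

\paragraph{Toeplitz matrices.}
Call an even function $F$ a \emph{weight} if $F\asymp|x|^{-2d}$ for some $|d|\le\ft-t$. For even real $w$ define the symmetric matrices
\[
A_F(w)=T(F)^{-1/2}\,T(Fw)\,T(F)^{-1/2},\qquad A(w)=A_{f_o}(w).
\]
The vector $Y=(2\pi T(f_o))^{-1/2}X$ is standard normal under $P_o$, and $Q$ refers to this vector from now on. With $\Sigma_\xi=A(e^{g_\xi})$,
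\begin{equation}\label{lik}
\ell(\xi):=l_n(f_\xi)-l_n(f_o)=-\ft\log\det\Sigma_\xi-\ft Y^\top(\Sigma_\xi^{-1}-I)Y .
\end{equation}
The next lemma is proved in Appendix \ref{app}. Its constants depend on $F$ only through those in $F\asymp|x|^{-2d}$.

\begin{lem}\label{toep}
Let $F$ be a weight. Then $T(F)^{-1}\le T(1/F)$, and the following hold.
\begin{itemize}
\item[(a)] If $|w|\le s\,\omega^3$, then $\|A(w)\|\lesssim s$ and $\|A(w)\|_{\HS}^2\lesssim n\int_{J^c}w^2+s^2$.
\item[(b)] If $v,w\in\mathcal V$, then $\big|\tr[A(v)A(w)]-n\int vw\big|\lesssim\sqrt n\,\|v\|_*\|w\|_*$.
\item[(c)] If $v\in\mathcal V$ and $w=\tanh(v/2)$, then $\|A_F(w)\|_{\HS}^2\ge cn\int_{J^c}w^2-C\sqrt n\,\|v\|_*^2$.
\end{itemize}
\end{lem}

In particular, by \eqref{orth}--\eqref{star}, every unit vector $\nu$ satisfies
\begin{equation}\label{unit}
\|A(v_\nu)\|\lesssim\kn,\qquad \|A(v_\nu)\|_{\HS}^2=2+O(\sqrt n\,\kn^2)=2+o(1).
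\end{equation}

\paragraph{Nets.}
Let $\Xi$ be the convex set of $\xi$ for which $|d|\le\ft-t$ and $\sum_j|\ty_j|\le C_1$. Since $\be>1$, we can fix $C_1$ so that $\Xi$ contains the support of the prior. We can also make it contain the ball $\|\xi\|\le4M_n$, on which $|d-d_o|+\sum_{j\le k}|\ty_j-\ty_{o,j}|\lesssim\en$.

On $\Xi$ we have $f_\xi\asymp|x|^{-2d}$, and $|v_\nu|\lesssim\log(4/|x|)$ for unit vectors $\nu$. So $f_\xi$, $1/f_\xi$ and the first two directional derivatives of $f_\xi$ are bounded in $L_1$. As $\|T(w)\|\le n\int|w|$ and $T(f_\xi)^{-1}\le T(1/f_\xi)$, the matrix $\Sigma_\xi$, its inverse and its first two directional derivatives have norm $O(n^2)$. We work on the event $\|Y\|^2\le2n$, whose probability tends to one. There $\ell$ is $n^C$-Lipschitz on $\Xi$. Finally $\Xi$ has diameter $O(\sqrt n)$, so for each fixed $C$, any subset of $\Xi$ or of the unit sphere has an $n^{-C}$-net with $e^{O(k\log n)}$ points.

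\subsection{Concentration of the posterior}

\begin{lem}\label{conc}
$\Pi(\|\xi\|>M_n\,|X)\to0$ in probability.
\end{lem}

\begin{proof}
Let $\xi\in\Xi$ with $\|\xi\|\ge M_n$, and put $g=g_\xi$, $F=(f_\xi+f_o)/2$ and $w=\tanh(g/2)$. Then $F$ is a weight, uniformly in $\xi$, and $f_\xi=F(1+w)$, $f_o=F(1-w)$. The Hellinger affinity of the two Gaussian laws is therefore
\[
E_oe^{\ell(\xi)/2}=\frac{\{\det T(f_\xi)\det T(f_o)\}^{1/4}}{\{\det T(F)\}^{1/2}}
=\det\big(I-A_F(w)^2\big)^{1/4}\le e^{-\|A_F(w)\|_{\HS}^2/4}.
\]
Outside $J$ we have $|g|\lesssim\log n$, hence $|w|\gtrsim|g|/\log n$. Moreover $n\int g^2\ge2\|\xi\|^2$, $n\int_Jg^2\lesssim\|g\|_*^2$ and $\|g\|_*\lesssim\kn\|\xi\|$. Lemma \ref{toep}(c) gives
\[
\|A_F(w)\|_{\HS}^2\ge\Big(\frac c{\log^2n}-C\sqrt n\,\kn^2\Big)\|\xi\|^2\gtrsim k\log^2n ,
\]
because $\sqrt n\,\kn^2\lesssim\en$. Apply Markov's inequality at each point of a net, and then the Lipschitz bound. With probability tending to one,
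\begin{equation}\label{far}
\sup\{\ell(\xi):\xi\in\Xi,\ \|\xi\|\ge M_n\}\le-ck\log^2n .
\end{equation}

Now consider the point $(d_o,\tok)$, at which $\Sigma=A(e^{-\Delta})$. By Lemma \ref{toep}(a), $\|\Sigma-I\|\lesssim\dn$ and $\|\Sigma-I\|_{\HS}^2\lesssim\log n$. Diagonalizing $\Sigma$ in \eqref{lik} shows that the mean and variance of $\ell$ at this point are $O(\log n)$. So with probability tending to one, $\ell\ge-k$ on a cube of side $n^{-C}$ around $(d_o,\tok)$. For large $C$, (A1)--(A3) and $L>L_o$ give this cube prior mass at least $e^{-O(k\log n)}$. Hence $\int e^\ell d\Pi\ge e^{-O(k\log n)}$, and the lemma follows from \eqref{far}.
\end{proof}

\subsection{An approximation for the score}

Define $S\in\R^{k+2}$ by $z^\top S=\ft Q(A(v_z))$ for all $z$, and let
\[
R(\xi)=\ell(\xi)-S^\top\xi+\ft\|\xi\|^2 .
\]

\begin{lem}\label{score}
With probability tending to one,
\[
\|\nabla R(\xi)\|\lesssim M_n\|g_\xi\|_*+1/n\qquad\text{for all }\|\xi\|\le4M_n .
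\]
\end{lem}

\begin{proof}
Let $\nu$ be a unit vector. Write $w=v_\nu$, $g=g_\xi$, $\Sigma=\Sigma_\xi$ and $s=\|g\|_*\lesssim\en$. The derivative of $\Sigma$ in direction $\nu$ is $A(we^g)$. With $\Gamma=\Sigma^{-1}A(we^g)\Sigma^{-1}$, \eqref{lik} gives
\[
2\nu^\top\nabla\ell=Y^\top\Gamma Y-\tr[\Gamma\Sigma]=Q(\Gamma)-\tr[\Gamma(\Sigma-I)] .
\]
Put $N=\Gamma-A(w)$. Since $2\nu^\top\xi=n\int wg$ by \eqref{orth},
\begin{equation}\label{four}
\begin{split}
2\nu^\top\nabla R={}&Q(N)-\tr[N(\Sigma-I)]-\tr[A(w)A(e^g-1-g)]\\
&-\Big(\tr[A(w)A(g)]-n\int wg\Big).
\end{split}
\end{equation}
By \eqref{point}, $|g|\lesssim s\omega$, $|w|\lesssim\kn\omega$ and $e^{|g|}\le(e\omega)^{Cs}\le e\omega$. Also $n\int g^2\lesssim M_n^2$ and $n\int w^2=2$. As $|e^g-1|\le|g|e^{|g|}$ and $|e^g-1-g|\le g^2e^{|g|}$, Lemma \ref{toep}(a) yields
\begin{gather*}
\|\Sigma-I\|\lesssim s,\qquad \|\Sigma-I\|_{\HS}\lesssim M_n,\qquad \|A(e^g-1-g)\|_{\HS}\lesssim sM_n,\\
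\|A(w(e^g-1))\|\lesssim s\kn,\qquad \|A(w(e^g-1))\|_{\HS}\lesssim s .
\end{gather*}
Together with \eqref{unit} and the identity
\[
N=\Sigma^{-1}A(w(e^g-1))\Sigma^{-1}+(\Sigma^{-1}-I)A(w)\Sigma^{-1}+A(w)(\Sigma^{-1}-I),
\]
these bounds give $\|N\|\lesssim s\kn$ and $\|N\|_{\HS}\lesssim s$. The second and third terms in \eqref{four} are thus $O(sM_n)$, by the Cauchy--Schwarz inequality. The fourth is $O(\sqrt n\,\kn s)=O(sM_n)$, by Lemma \ref{toep}(b).

For the first term, note that $N$ is $n^C$-Lipschitz in $(\xi,\nu)$. Apply \eqref{HW} at each point of a net, with $y$ a large multiple of $k\log n$. With probability tending to one, simultaneously for all $(\xi,\nu)$,
\[
|Q(N)|\lesssim\sqrt{k\log n}\,\|N\|_{\HS}+k\log n\,\|N\|+1/n\lesssim sM_n+1/n. \qedhere
\]
\end{proof}

\subsection{Integration of the remainder and the prior}

The first lemma is a local form of the Maurey--Pisier inequality.

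\begin{lem}\label{MP}
Let $\zeta$ be a standard normal vector, $r$ a $C^1$ function on the ball $\|z\|\le3M$, and $G(z)=\nabla r(z)\1_{\|z\|\le3M}$. There is a number $\bar r$ such that
\[
E\big[(e^{r(\zeta)-\bar r}-1)^4\,\1_{\|\zeta\|\le2M}\big]\le\frac{7\big(Ee^{2\pi^2\|G(\zeta)\|^2}-1\big)}{P(\|\zeta\|\le2M)} .
\]
\end{lem}

\begin{proof}
Let $\zeta'$ be an independent copy of $\zeta$, and $\zeta_s=\zeta\sin s+\zeta'\cos s$. For each $s$, the vector $\zeta_s$ and its derivative $\dot\zeta_s$ are independent and standard normal. Hence $W=\int_0^{\pi/2}G(\zeta_s)^\top\dot\zeta_s\,ds$ has mean zero, and Jensen's inequality gives, for $0\le q\le4$,
\[
1\le Ee^{qW}\le Ee^{(q\pi/2)G(\zeta)^\top\zeta'}=Ee^{q^2\pi^2\|G(\zeta)\|^2/8}\le Ee^{2\pi^2\|G(\zeta)\|^2}=:K .
\]
Expanding the fourth power, $E(e^W-1)^4\le7(K-1)$. If $\|\zeta\|,\|\zeta'\|\le2M$, then $\|\zeta_s\|<3M$ for all $s$, and so $W=r(\zeta)-r(\zeta')$. By Fubini's theorem, $\bar r=r(z')$ has the required property for some $\|z'\|\le2M$.
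\end{proof}

\begin{lem}\label{prior}
We have $\|h\|\le C_2n\dn$, where $C_2$ depends only on $L_o$, $\be$, $k_A$ and $c_0$. Moreover, uniformly on $\Theta_k(L)$,
\[
p(\ty):=\log\frac{\pi_\ty(\ty)}{\pi_\ty(\tok)}-h^\top(\ty-\tok)=o(1)\Big(1+\frac{\|\ty-\tok\|}{\dn}\Big).
\]
\end{lem}

\begin{proof}
For the second claim, cut the segment from $\tok$ to $\ty$ into pieces of length at most $L\dn$ and apply (A3) to each.

For the first, choose $c\le L_o$, depending on $L_o,\be,k_A$, such that the ball $\|\ty\|\le c\dn$ lies in $\Theta_k(L_o)$. It contains a cube of side $1/n$ on which $h^\top\ty\ge c\dn\|h\|/2$. By (A2) and (A3) with $\ty'=0$, the prior mass of this cube is at least
\[
\exp\{c\dn\|h\|/2-c_0k\log k-1-(k+1)\log n\}.
\]
This mass is at most one, and $k\log n\le k_An\dn^2$.
\end{proof}

We can now specify (A4): we require
\begin{equation}\label{Llarge}
\sqrt L>\sqrt{L_o}+4C_2k_A^{\be-1/2}.
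\end{equation}
If $\rho_0\ge\ft$, then $\|h\|=o(n\dn)$ and $C_2$ may be taken arbitrarily small.

\section{Proof of Theorem \ref{main}}\label{sec4}

\paragraph{The centering.}
Let $Z_n=S_{k+1}$. It has the law of $\ft\sum_i\lambda_i(Y_i^2-1)$, where by \eqref{unit} $\max_i|\lambda_i|\to0$ and $\sum_i\lambda_i^2\to2$. Lyapunov's theorem gives $Z_n\to\mathcal N(0,1)$. From \eqref{unit} we also get $E_o\|S\|^2\lesssim k$, and \eqref{HW} applies to each $\nu_i^\top S$. So with probability tending to one, the bound of Lemma \ref{score} holds and
\[
\|S\|\le\sqrt k\,(\log n)^{1/4},\qquad |Z_n|\le(\log n)^{1/4},\qquad \|S\|_\circ\le C\log n .
\]
Fix $X$ in this event; the estimates below are uniform over it. The symbol $E$ denotes expectation over a standard normal vector $\zeta\in\R^{k+2}$.

Let $a=(s_0h_0,\dots,s_kh_k,0)$ and $\mu=S+a$, and change variables to $z=\xi-\mu$. By Lemma \ref{prior}, $\|\mu\|\lesssim\sqrt{k\log n}=o(M_n)$. The set $U=\{\|z\|\le2M_n\}$ thus contains $\{\|\xi\|\le M_n\}$, and by Lemma \ref{conc} we may condition the posterior on $U$. By \eqref{coord}, $h^\top\ty$ equals $a^\top\xi+\tau_n\xi_{k+1}$ up to a constant. Completing the square, the conditioned posterior density of $z$ is proportional to
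\begin{equation}\label{dens}
\psi(z)\,e^{\tau_nz_{k+1}}\,e^{-\|z\|^2/2},
\end{equation}
where, for any constant $\bar r$,
\[
\psi(z)=\Big[\1_Ue^{R(\mu+z)-\bar r}\Big]\,\Big[\1_{\Theta_k(L)}(\ty)\,e^{p(\ty)}\Big]\,\frac{\pi_d(d)}{\pi_d(d_o)} .
\]
We claim that for a suitable $\bar r$,
\begin{equation}\label{psi}
E(\psi(\zeta)-1)^2\to0 .
\end{equation}
The last factor of $\psi$ tends to one uniformly on $U$, by (A1). It therefore suffices to show that both brackets tend to one in $L_4$.

\paragraph{The likelihood.}
Apply Lemma \ref{MP} with $r(z)=R(\mu+z)$ and $M=M_n$. We have $g_{\mu+z}=g_0+v_S+v_a+v_z$, where
\[
M_n(\|g_0\|_*+\|v_S\|_*)\lesssim\en\log n,\qquad
M_n\|v_a\|_*\lesssim M_n\frac{\sqrt k\,\|h\|}n\lesssim\Big(\frac kn\Big)^{\rho_0}\log^2n .
\]
Both bounds tend to zero, so Lemma \ref{score} and \eqref{star} give $\|G(z)\|\le o(1)+C\en\|z\|_\circ$. Now $\|\zeta\|_\circ$ is the maximum of $n+1$ absolute values of standard normal variables, whence $Ee^{\|\zeta\|_\circ^2/4}\le\sqrt2(n+1)$. By Jensen's inequality,
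\[
Ee^{2\pi^2\|G(\zeta)\|^2}\le e^{o(1)}\big(\sqrt2(n+1)\big)^{C\en^2}\to1 .
\]
Since $P(\zeta\in U)\to1$, the first bracket tends to one in $L_4$.

\paragraph{The prior.}
By \eqref{coord}, $\|\ty-\tok\|\le2\|\xi\|/\sqrt n+C|B_n|+C\sn|\xi_{k+1}|$. Insert $\xi=a+S+z$, and use $2\|a\|/\sqrt n\le4C_2\dn$, $B_n=o(\dn)$ and $\sn\asymp\dn/\sqrt{\log n}$. This gives
\[
\frac{\|\ty-\tok\|}{\dn}\le4C_2+o(1)V(z),\qquad V(z)=1+\frac{\|z\|}{\sqrt k}+|z_{k+1}| .
\]
Each exponential moment of $V(\zeta)$ is bounded in $n$. Next,
\[
\Big(\sum_{j\le k}\ty_j^2(1+j)^{2\be-1}\Big)^{1/2}\le\sqrt{L_o}+(k+1)^{\be-1/2}\|\ty-\tok\| ,
\]
and $(k+1)^{\be-1/2}\dn\to k_A^{\be-1/2}$. By \eqref{Llarge}, the value of $\ty$ at $z=\zeta$ lies in $\Theta_k(L)$ with probability tending to one. On this set $|p(\ty)|\le o(1)V(z)$, by Lemma \ref{prior}. So the second bracket tends to one in $L_4$, and \eqref{psi} is proved.

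\paragraph{Proof of (i).}
If $\tau_n$ is bounded, \eqref{psi} and the Cauchy--Schwarz inequality give $E\big[|\psi(\zeta)-1|e^{\tau_n\zeta_{k+1}}\big]\to0$, while $Ee^{\tau_n\zeta_{k+1}}\ge1$. By \eqref{dens}, the posterior of $z$ is within $o(1)$ in total variation of the normal law with mean $(0,\dots,0,\tau_n)$ and identity covariance. It remains to take the last marginal, since $(d-d_o-B_n)/\sn=\xi_{k+1}=Z_n+z_{k+1}$.

\paragraph{Proof of (ii).}
If \eqref{bvm} holds with some asymptotically standard normal sequence in place of $Z_n$, then the posterior median $m_n$ of $\xi_{k+1}$ converges weakly to $\mathcal N(0,1)$. Pass to a subsequence along which $\tau_n\to\tau\in[-\infty,\infty]$. If $\tau$ is finite, part (i) gives $m_n=Z_n+\tau+o_{P_o}(1)$, so $\tau=0$. If $\tau=+\infty$, then for each $y$, \eqref{dens} and \eqref{psi} give
\[
\Pi(z_{k+1}\le y\,|X,U)\le e^{-\tau_n}\frac{E\psi(\zeta)}{E[\psi(\zeta)\1_{\zeta_{k+1}>y+1}]}\to0 .
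\]
Then $m_n\to\infty$ in probability, a contradiction. The case $\tau=-\infty$ is symmetric. Hence $\tau_n\to0$. \qed

\section{Conclusion}\label{sec5}

The BVM theorem for $d$ under prior A follows from one bound on the score and Gaussian concentration, with no distinction between $\be>3/2$ and $1<\be\le3/2$. The same argument shows that the joint posterior of $(d,\ty)$ is asymptotically Gaussian in total variation when $\tau_n$ is bounded. The assumption $\be>1$ is tied to the condition $k^2\ll n$ behind this joint approximation, and our method says nothing about $\be\le1$. As in KR, the prior depends on $\be$ and so is not adaptive.

\begin{thebibliography}{}

\bibitem[arXiv:2612.19977(2026)]{infill}
arXiv:2612.19977 (2026). Efficient estimation for Gaussian fields under infill asymptotics: a unified theory. Preprint.

\bibitem[Beran(1993)]{beran}
Beran, J. (1993). Fitting long-memory models by generalized linear regression. {\em Biometrika}, 80:817--822.

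\bibitem[Breuer and Duits(2013)]{bd}
Breuer, J. and Duits, M. (2013). The Nevai condition and a local law of large numbers for orthogonal polynomial ensembles. arXiv:1301.2061.

\bibitem[Castillo and Rousseau(2015)]{cr}
Castillo, I. and Rousseau, J. (2015). A Bernstein--von Mises theorem for smooth functionals in semiparametric models. {\em Ann. Statist.}, 43:2353--2383.

\bibitem[Chong and Mies(2025)]{cm}
Chong, C.~H. and Mies, F. (2025). Likelihood asymptotics of stationary Gaussian arrays. arXiv:2502.09229.

\bibitem[Dahlhaus(1989)]{dahlhaus}
Dahlhaus, R. (1989). Efficient parameter estimation for self-similar processes. {\em Ann. Statist.}, 17:1749--1766.

\bibitem[Ghosal et~al.(2000)]{ggv}
Ghosal, S., Ghosh, J.~K., and van der Vaart, A.~W. (2000). Convergence rates of posterior distributions. {\em Ann. Statist.}, 28:500--531.

\bibitem[Kasprzak et~al.(2022)]{kgb}
Kasprzak, M.~J., Giordano, R., and Broderick, T. (2022). How good is your Laplace approximation of the Bayesian posterior? Finite-sample computable error bounds for a variety of useful divergences. arXiv:2209.14992.

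\bibitem[Katsevich(2023)]{kats}
Katsevich, A. (2023). Improved dimension dependence in the Bernstein--von Mises theorem via a new Laplace approximation bound. arXiv:2308.06899.

\bibitem[Kruijer and Rousseau(2012)]{kr}
Kruijer, W. and Rousseau, J. (2012). Bayesian semi-parametric estimation of the long-memory parameter under FEXP-priors. arXiv:1202.4863. Journal version: {\em Electron. J. Statist.}, 7:2947--2969, 2013.

\bibitem[M\'at\'e et~al.(1991)]{mnt}
M\'at\'e, A., Nevai, P., and Totik, V. (1991). Szeg\H{o}'s extremum problem on the unit circle. {\em Ann. of Math.}, 134:433--453.

\bibitem[Moulines and Soulier(2003)]{ms}
Moulines, E. and Soulier, P. (2003). Semiparametric spectral estimation for fractional processes. In {\em Theory and Applications of Long-Range Dependence}, pages 251--301. Birkh\"auser.

\bibitem[Pisier(1986)]{pisier}
Pisier, G. (1986). Probabilistic methods in the geometry of Banach spaces. In {\em Probability and Analysis}, Lecture Notes in Math. 1206, pages 167--241. Springer.

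\bibitem[Rosa(2026)]{rosa}
Rosa, P. (2026). Semiparametric Bernstein--von Mises theorems from Stein's method. arXiv:2609.37939.

\bibitem[Rousseau et~al.(2012)]{rcl}
Rousseau, J., Chopin, N., and Liseo, B. (2012). Bayesian nonparametric estimation of the spectral density of a long or intermediate memory Gaussian process. {\em Ann. Statist.}, 40:964--995.

\bibitem[Rudelson and Vershynin(2013)]{rv}
Rudelson, M. and Vershynin, R. (2013). Hanson--Wright inequality and sub-gaussian concentration. {\em Electron. Commun. Probab.}, 18(82):1--9.

\bibitem[Simon(2007)]{simon}
Simon, B. (2007). Weak convergence of CD kernels and applications. arXiv:0707.2578.

\end{thebibliography}

\appendix

\section{Proof of Lemma \ref{toep}}\label{app}

Let $\ee(x)=(e^{ix},\dots,e^{inx})^\top$, so that $T(w)=\int w\,\ee\ee^*$. For $p,q\in\mathbb C^n$, the Cauchy--Schwarz inequality gives
\[
|p^*q|^2=\Big|\int(p^*\ee)(\ee^*q)\Big|^2\le\big(p^*T(F)p\big)\big(q^*T(1/F)q\big).
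\]
Taking $p=T(F)^{-1}q$ proves $T(F)^{-1}\le T(1/F)$.

Put $\phi=\sqrt F\,T(F)^{-1/2}\ee$ and $D=\|\phi\|^2$. Then $A_F(w)=\int w\,\phi\phi^*$, $\int\phi\phi^*=I$ and $\int D=n$. The coordinates $\phi_1,\dots,\phi_n$ form an orthonormal basis of $\sqrt F\operatorname{span}\{e^{ijx}:1\le j\le n\}$. Let $P$ be the orthogonal projection of $L_2$ onto this space. For real $w$ define
\begin{equation}\label{comm}
\begin{split}
[w]^2:=\sum_l\int|(I-P)(w\phi_l)|^2&=\int w^2D-\|A_F(w)\|_{\HS}^2\\
&=\frac12\iint(w(x)-w(y))^2\,|\phi(x)^*\phi(y)|^2 .
\end{split}
\end{equation}
The first equality is Pythagoras' theorem. The second follows on expanding the square, since $|\phi(x)^*\phi(y)|^2$ integrates in $y$ to $D(x)$. We estimate $D$ and the seminorm $[\,\cdot\,]$ in turn.

\paragraph{The function $D$.}
We show that
\begin{equation}\label{D}
D\asymp n\ \text{ on }J^c,\qquad \int_J\omega^6D\lesssim1,\qquad\text{and, if }F=f_o,\quad \int|D-n|\lesssim\sqrt n .
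\end{equation}
Let $\Lambda(y)=n^{-1}|\sum_{j=1}^ne^{ijy}|^2$ be the Fej\'er kernel, so that $\int\Lambda=1$ and $\ee(x)^*T(w)\ee(x)=n(\Lambda*w)(x)$. Since $n^2/(\ee^*T(F)\ee)\le\ee^*T(F)^{-1}\ee\le\ee^*T(1/F)\ee$,
\begin{equation}\label{fejer}
\frac F{\Lambda*F}\le\frac Dn\le F\cdot\Big(\Lambda*\frac1F\Big).
\end{equation}
Write $|x-y|$ for distance on the circle and $\chi(x,y)=\big(|x-y|/\min(|x|,|y|)\big)^\alpha$. Because $2|d|\le\alpha<1$, both $F(x)/F(y)$ and its reciprocal are $O(1+\chi)$. For $f_o$ we have more. The series in \eqref{fo} is H\"older of order $\ft$, as $\sum_jj^{1/2}|\ty_{o,j}|<\infty$ when $\be>1$. The function $|1-e^{ix}|$ is Lipschitz and comparable to $|x|$. Hence
\[
f_o(x)/f_o(y)\le1+C|x-y|^{1/2}+C\chi(x,y).
\]
The bound $\Lambda(y)\lesssim\min\{n,1/(ny^2)\}$ implies that $\int\Lambda(y)|y|^\gamma\lesssim n^{-\gamma}$ for $\gamma\in\{\ft,\alpha\}$, and that $\Lambda(y)|y|^\alpha\lesssim n^{-\alpha}/|y|$. Use the former on $|y|\ge|x|/2$, and the latter on $|y|<|x|/2$, where $|x-y|\ge|x|/2$:
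\[
\int_{-\pi}^\pi\Lambda(x-y)\chi(x,y)\,dy\lesssim(n|x|)^{-\alpha}+\frac{n^{-\alpha}}{|x|}\int_0^{|x|/2}y^{-\alpha}dy\lesssim(n|x|)^{-\alpha}.
\]
By \eqref{fejer}, $D\asymp n$ on $J^c$ and $D\lesssim n(n|x|)^{-\alpha}$ on $J$. The second claim in \eqref{D} follows because $\alpha+6(1-\alpha)/7<1$. If $F=f_o$, we get $D/n\le1+Cn^{-1/2}+C(n|x|)^{-\alpha}$. As $\int D=n$ and $\alpha\ge\ft$, this gives $\int|D-n|=2\int(D-n)_+\lesssim\sqrt n$.

\paragraph{The seminorm.}
We show that
\begin{equation}\label{semi}
[v]^2\lesssim\sqrt n\,\|v\|_*^2,\qquad v\in\mathcal V .
\end{equation}
Let $m=\lceil\sqrt n\rceil\ge k$ and write $v=v_1+v_2$, where $v_1$ consists of the frequencies up to $m$. Then $\|v_1\|_\infty\lesssim\|v\|_*$, and so $|v_2|\lesssim\|v\|_*\omega$ by \eqref{point}. Further $\int v_2^2\lesssim\|v\|_*^2/m$, because $r_m\lesssim1/m$ and $\sum_{j>m}\ty_{o,j}^2\lesssim m^{-2\be}\lesssim\dn^2/m$.

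Multiplication by $v_1$ maps the range of $P$ into $\sqrt F\operatorname{span}\{e^{ijx}:1-m\le j\le n+m\}$, which contains that range with codimension $2m$. So $(I-P)v_1P$ has rank at most $2m$, and $[v_1]^2\le2m\|v_1\|_\infty^2$. By \eqref{comm} and \eqref{D}, $[v_2]^2\le\int v_2^2D\lesssim(n/m+1)\|v\|_*^2$. This proves \eqref{semi}.

\paragraph{The three estimates.}
For (a), apply \eqref{D} to
\[
\|A(w)\|\le\sup_{J^c}|w|+\int_J|w|D,\qquad \|A(w)\|_{\HS}^2\le\int w^2D .
\]
For (b) with $w=v$, \eqref{comm} gives $\tr[A(v)^2]-n\int v^2=\int v^2(D-n)-[v]^2$. This is $O(\sqrt n\,\|v\|_*^2)$ by \eqref{point}, \eqref{D} and \eqref{semi}, and the general case follows by polarization. For (c), the last expression in \eqref{comm} shows that $[\tanh(v/2)]\le[v]$. Hence $\|A_F(w)\|_{\HS}^2\ge\int_{J^c}w^2D-[v]^2$, and \eqref{D} and \eqref{semi} finish the proof. \qed

\end{document}
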